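\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\brk}{\operatorname{end}}
\newcommand{\Adv}{\textsc{Advance}}

\title{Optimal Text Indexing in Small Space over General Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two indexing problems for a read-only string of length $n$ with $\O(b)$ words of working space. The first is to build the Sparse Suffix Tree (SST) of $b$ given suffixes. The second is to build a data structure that answers Longest Common Extension (LCE) queries in $\O(n/b)$ time. The fastest known algorithms treat the letters as integers. We remove this assumption and determine the deterministic complexity of both problems, up to constant factors, over the whole range of $b$.

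If letters can only be compared, both structures can be built in $\O(n+b\log b)$ time. If letters can only be tested for equality, the SST can be built in $\O(n+b^2)$ time and the LCE structure in $\O(nb)$ time. All four bounds are optimal, even against algorithms with unlimited space.

In particular, comparisons suffice for linear time whenever $b\le n/\log n$, and equality tests suffice for a linear-time SST whenever $b\le\sqrt n$. The previous deterministic bounds, $\O(n\log\frac nb)$ by Birenzwige, Golan and Porat and $\O(n\log_b n)$ by Kosolobov and Sivukhin, require an integer alphabet and a lower limit on $b$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a text is long, its index and the memory used to build the index may have to be much smaller than the text. This paper concerns two basic problems of that kind. In both, a string $S$ of length $n$ lies in read-only memory, and an algorithm may use $\O(b)$ further words, where $1\le b\le n$.

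The first problem is to construct the Sparse Suffix Tree ($\SST$), the compact trie of $b$ given suffixes of $S$. K\"arkk\"ainen and Ukkonen~\cite{KU96} solved it in linear time for evenly spaced suffixes. For arbitrary suffixes, the randomized algorithms of~\cite{BFGKSV16,IKK14} were followed by a linear-time Monte Carlo algorithm of Gawrychowski and Kociumaka~\cite{GK17}. Birenzwige, Golan and Porat~\cite{BGP20} gave a linear-time Las Vegas algorithm, and a deterministic algorithm that takes $\O(n\log\frac nb)$ time for $b=\Omega(\log n)$. Kosolobov and Sivukhin~\cite{KS24} improved the deterministic time to $\O(n\log_b n)$ for $b=\Omega(\log^2n)$.

The second problem is to support Longest Common Extension queries. Here $\LCE(i,j)$ is the length of the longest common prefix of the suffixes that start at $i$ and $j$. Bille et al.~\cite{BGKLV15} showed that $\O(b)$ words allow query time $\O(n/b)$, and later work concentrated on the construction. Linear time was reached with Monte Carlo randomization in~\cite{GK17} and with Las Vegas randomization in~\cite{BGP20}. The deterministic structure of~\cite{BGP20} has query time $\O(\frac nb\sqrt{\log^*n})$. That of~\cite{KS24} has query time $\O(n/b)$ and is built in $\O(n\log_bn)$ time, again for $b=\Omega(\log^2n)$.

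All the near-linear constructions above for arbitrary suffixes hash the letters or inspect their bits, although neither problem refers to such a representation. Two weaker models are standard in string algorithms. Over a general \emph{ordered} alphabet, letters can only be compared. Over a general \emph{unordered} alphabet, they can only be tested for equality. With enough memory, an ordered alphabet can be renamed to integers by sorting. With $\O(b)$ words, the new names cannot even be stored. $\LCE$ queries over general alphabets were studied by Kosolobov~\cite{Kos16} and by Gawrychowski, Kociumaka, Rytter and Wale\'n~\cite{GKRW16}, but without the restriction to small space. We know of no earlier near-linear construction for either problem in these models with $\O(b)$ space and general $b$.

\subsection{Our Contribution}

Appendix~\ref{app:table} compares the following results with earlier ones.

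\paragraph{$\LCE$ data structures.}
\begin{theorem}\label{thm:lce}
For every $1\le b\le n$ there is a data structure of $\O(b)$ words that answers $\LCE$ queries in $\O(n/b)$ worst-case time. It can be built deterministically with $\O(b)$ words of working space, in $\O(n+b\log b)$ time over an ordered alphabet and in $\O(nb)$ time over an unordered alphabet.
\end{theorem}

\paragraph{Sparse Suffix Tree construction.}
Over an unordered alphabet, the children of a node are listed in arbitrary order.
\begin{theorem}\label{thm:sst}
For every $1\le b\le n$, the $\SST$ of any $b$ suffixes can be built deterministically with $\O(b)$ words of working space, in $\O(n+b\log b)$ time over an ordered alphabet and in $\O(n+b^2)$ time over an unordered alphabet.
\end{theorem}

\paragraph{Optimality.}
\begin{theorem}\label{thm:lower}
The following worst-case bounds hold for deterministic algorithms with unlimited space.
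\begin{enumerate}
\item For $2\le b\le n$, building an $\SST$ takes $\Omega(n+b\log b)$ comparisons over an ordered alphabet and $\Omega(n+b^2)$ tests over an unordered alphabet.
\item Fix a constant $c\ge1$ and let $8(c+1)\le b\le n$. Building an $\LCE$ structure whose queries make at most $cn/b$ comparisons or tests takes $\Omega(n+b\log b)$ comparisons over an ordered alphabet and $\Omega(nb)$ tests over an unordered alphabet.
\end{enumerate}
\end{theorem}

So the two problems cost the same when letters are ordered, but not when they are unordered. For $b=\sqrt n$ and equality tests, the $\SST$ takes $\Theta(n)$ time and the $\LCE$ structure takes $\Theta(n^{3/2})$ time. The bounds are tight in terms of $n$ and $b$. We do not study their dependence on the number of distinct letters, and we do not optimize constants.

The integer case follows as a by-product. For $b\le n/\log n$ our ordered algorithms take linear time, and for larger $b$ the bound $\O(n\log_bn)$ of~\cite{KS24} is linear.

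\begin{corollary}\label{cor:int}
Over the alphabet $\{0,\dots,n^{\O(1)}\}$, both structures can be built deterministically in $\O(n)$ time and $\O(b)$ words for every $1\le b\le n$.
\end{corollary}

\subsection{Algorithmic Overview}

Throughout the paper, $\tau=\lceil n/b\rceil$.

\paragraph{Covers.}
As in~\cite{BGP20}, we select $\O(b)$ positions so that equal substrings of length $\Theta(\tau)$ contain selected positions at a common offset, and we handle periodic substrings separately. The partitioning sets of~\cite{BGP20,KS24} and the synchronizing sets of Kempa and Kociumaka~\cite{KK19} require that the decision at every position depend only on its surroundings. We ask only for one common offset. Extra positions then do no harm, so the algorithm can try a constant number of guesses about each part of the text and keep the output of all of them.

\paragraph{Selection with comparisons.}
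A position whose following substring is lexicographically smaller than those of all nearby positions is a natural choice. Where no such position exists, the running minimum changes monotonically over a long stretch. An increasing sequence of distinct letters is an example, and there local comparisons cannot tell the positions apart. We break this symmetry with $\O(b)$ \emph{pivots} sampled from the whole text. Sorting and searching them is what costs $b\log b$.

Ranks among the pivots are integers. Two rounds of a label reduction in the style of Cole and Vishkin~\cite{CV86} shrink them to $\O(\log\log b)$ values. Each piece of the text is then summarized by a very short string, and we select minimizers~\cite{SWA03,RHHMY04} of these strings under the best of all possible orders. The idea of following a few reduction rounds with a global step on a compact summary is due to~\cite{KS24}. The main difficulty is that we cannot afford to rank every position. We show that $\O(\log b)$ pivots per piece determine everything the later rounds need.

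\paragraph{Suffix trees with equality tests.}
Here no cover can be found in $o(nb)$ time, as Theorem~\ref{thm:lower} and our reduction show, so the $\SST$ needs another method. We answer $\LCE$ queries online and remember verified equalities at each scale $2^k\tau$. The recursion over scales follows~\cite{GKRW16}, where union--find structures over the text positions hold the equalities. We store only $\O(b/2^k)$ substring equations at scale $k$ and search the graph that they define. Graphs of substring equations were used for offline verification in~\cite{BFGKSV16,IKK14,GK17}. In our algorithm, a search either proves the needed equality, or shows that verifying it will merge $\Omega(2^k\tau)$ connected components.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and the tools. Section~\ref{sec:lce} defines covers and uses them to answer queries. Sections~\ref{sec:ordered} and~\ref{sec:unordered} construct covers over ordered and unordered alphabets. Section~\ref{sec:sst} builds the $\SST$ and completes the proofs of Theorems~\ref{thm:lce} and~\ref{thm:sst}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

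\section{Preliminaries}\label{sec:prelim}

We write $[x..y]$ and $[x..y)$ for closed and half-open intervals of integers, and index strings from $0$. Note that $n/\tau\le b$ and $b\tau<2n$. A \emph{block} is an interval $[z..z+\tau)$ with $\tau\mid z$. In asymptotic bounds, every logarithm is taken to be at least $1$.

\paragraph{The model.}
We use a RAM with words of $\Theta(\log n)$ bits. An algorithm learns about $S$ only by comparing two of its letters, or by testing them for equality, at unit cost. It stores a letter as a position. We extend $S$ to the right with pairwise distinct dummy letters that are smaller than all real letters. Thus $\LCE(i,j)$ is finite for $i\neq j$, and a substring that occurs twice has no dummy letter. The $\SST$ includes the lengths of its edge labels.

\paragraph{Periods.}
A string $U$ has period $p\ge1$ if $U[x]=U[x+p]$ whenever both letters exist. The first item below is the theorem of Fine and Wilf~\cite{FW65}. The others are standard and are proved in the last appendix of~\cite{BGP20}.

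\begin{lemma}\label{lem:period}
\begin{enumerate}
\item If $U$ has periods $p,q$ and $|U|\ge p+q$, then it has period $\gcd(p,q)$.
\item If $U$ has period $p$, and a substring of length at least $p$ has a period $q$ dividing $p$, then $U$ has period $q$.
\item If two strings of equal length have periods at most $m$ and agree on their first $2m$ letters, then they are equal.
\end{enumerate}
\end{lemma}

\paragraph{Records.}
A position of a string $T$ is a \emph{$+$record} if its suffix is smaller than all suffixes that start earlier, where the end of $T$ counts as the smallest letter. It is a \emph{$-$record} if its suffix is smaller than all suffixes that start later, where the end of $T$ counts as the largest letter. Appendix~\ref{app:records} proves the following lemma.

\begin{lemma}\label{lem:records}
Over an ordered alphabet, $\O(|T|)$ time and $\O(1)$ words suffice to list the $+$records of $T$ from left to right, or its $-$records from right to left, together with the length of the longest common prefix of the suffixes at every two consecutive records.
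\end{lemma}

\paragraph{Other tools.}
We use four known results.
\begin{itemize}
\item All occurrences of a pattern in a text can be found in linear time and constant space with equality tests~\cite{GS83}.
\item Mergesort with stored common prefix lengths sorts $m$ strings of length $\ell$ over an ordered alphabet in $\O(m\ell+m\log m)$ time and $\O(m)$ words, and returns the $\lcp$ (longest common prefix length) of adjacent strings~\cite{NK08}.
\item Range minimum and lowest common ancestor queries take constant time after preprocessing in linear time and space~\cite{BF00}.
\item The compact trie of $m$ sorted strings can be built in $\O(m)$ time from the $\lcp$ values of adjacent strings~\cite{KLAAP01}.
\end{itemize}

\section{\texorpdfstring{$\LCE$}{LCE} from a Cover}\label{sec:lce}

Let $W=72\tau$ and $\Lambda=256W$. A string of length $6\tau$ is \emph{repetitive} if it has a period at most $2\tau$. A string is \emph{clean} if none of its substrings is repetitive.

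\begin{definition}\label{def:cover}
A set $P\subseteq[0..n)$ is a \emph{cover} if for every clean string $X$ of length $\Lambda$ that occurs in $S[0..n)$ there is $\delta\in[1..\Lambda)$ such that $i+\delta\in P$ for every position $i$ at which $X$ occurs.
\end{definition}

\paragraph{Periodic substrings.}
If $S[x..x+6\tau)$ is repetitive with smallest period $p$, let $\brk(x)$ be the least $y\ge x+6\tau$ with $S[y]\ne S[y-p]$. Let $R\subseteq[0..n]$ be the set of all these values.

\begin{lemma}\label{lem:runs}
With equality tests, $\O(n)$ time and $\O(b)$ words suffice to compute a set $R'$ of size $\O(b)$ with $R\subseteq R'\subseteq[0..n]$. Afterwards, for any $x$, we can decide in $\O(\tau)$ time whether $S[x..x+6\tau)$ is repetitive and, if so, find its smallest period and $\brk(x)$.
\end{lemma}
\begin{proof}
For each multiple $z<n$ of $\tau$, consider $U=S[z..z+4\tau)$. Find by pattern matching the least $p\ge1$ at which $U[0..2\tau)$ occurs again in $U$, and test whether $p$ is a period of $U$. If $U$ has smallest period $q\le2\tau$, then $p\le q$, and $U[0..2\tau+p)$ has periods $p$ and $q$. Lemma~\ref{lem:period} then gives $p=q$. So we find $q$ whenever it is at most $2\tau$.

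In that case we extend $U$ to the right until its period breaks, and put the breaking position into $R'$. We process the values $z$ from left to right. If $U$ lies inside the previous extension, Lemma~\ref{lem:period} shows that it has the same smallest period and the same breaking position, so no scan is needed. The remaining scans are disjoint and take $\O(n)$ time.

Every $S[x..x+6\tau)$ contains one of the strings $U$. If it is repetitive, then by Lemma~\ref{lem:period} it has the same smallest period and breaking position as $U$. So a query only has to test the period stored for $U$.
\end{proof}

Fix a cover $P$ and a set $Q$ with $P\cup R'\subseteq Q\subseteq[0..n]$. The \emph{context} of a position $i$ is $S[i..i+\Lambda)$. It is \emph{periodic} if its last $6\tau$ letters form a repetitive string. In that case let $d(i)=\brk(i+\Lambda-6\tau)-i$.

\begin{lemma}\label{lem:offset}
Let $X$ be the context of at least two positions.
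\begin{enumerate}
\item If $X$ is not periodic, there is $\delta\in[1..\Lambda)$ such that $i+\delta\in Q$ for all positions $i$ with context $X$.
\item If $X$ is periodic and $i,j$ have context $X$, then $i+d(i),j+d(j)\in Q$ and $\LCE(i,j)\ge\min\{d(i),d(j)\}$. Equality holds if $d(i)\neq d(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X$ is clean, the first claim is Definition~\ref{def:cover}. Otherwise $X$ has a repetitive substring. As $X$ is not periodic, the period of that substring breaks at some offset $\delta$ inside $X$, and then $i+\delta\in R$ for every $i$. For the second claim, both suffixes continue $X$ with the same period up to offsets $d(i)$ and $d(j)$. If these differ, exactly one suffix breaks the period at the smaller offset.
\end{proof}

\paragraph{Query processing.}
\begin{lemma}\label{lem:query}
Suppose that $|Q|=\O(b)$, that $Q$ is sorted, and that $\LCE$ queries for pairs in $Q$ take constant time. After $\O(n)$ further time and with $\O(b)$ further words, any $\LCE$ query takes $\O(\tau)$ time. Only equality tests are used.
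\end{lemma}
\begin{proof}
Store the successor in $Q$ of each multiple of $\tau$. The elements of $Q$ in any interval of length $\O(\tau)$ can then be listed in $\O(\tau)$ time.

Given $i\ne j$, compare their contexts directly and stop if they differ. If the common context is not periodic, merge the two lists to find $\delta<\Lambda$ with $i+\delta,j+\delta\in Q$, and return $\delta+\LCE(i+\delta,j+\delta)$. If it is periodic, compute $d(i)$ and $d(j)$. Return their minimum if they differ, and $d+\LCE(i+d,j+d)$ if both equal $d$. Correctness follows from Lemma~\ref{lem:offset}.
\end{proof}

\section{Selection over Ordered Alphabets}\label{sec:ordered}

This section proves the following lemma.

\begin{lemma}\label{lem:ordered}
Over an ordered alphabet, a cover of size $\O(b)$ can be computed deterministically in $\O(n+b\log b)$ time and $\O(b)$ words.
\end{lemma}

\subsection{Profiles}

A \emph{profile} on an interval $J$ is a function $g$ that maps each position either to a \emph{key} from a totally ordered set or to $\infty$, which exceeds all keys. Its two \emph{envelopes} are the monotone profiles
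\[
g^+(x)=\min\{g(y):y\in J,\ y\le x\},\qquad g^-(x)=\min\{g(y):y\in J,\ y\ge x\}.
\]
A $+$record (respectively, $-$record) of $g$ is a position whose value is smaller than all values to its left (respectively, right).

A profile is \emph{$\Delta$-sharp} if, on every subinterval with between $\Delta$ and $2\Delta+1$ positions, its minimum is finite and attained only once. A profile $f$ is \emph{$\Delta$-steep} if it is finite and monotone, and $f(x)\ne f(x+\Delta)$ whenever both are defined. The next two lemmas pass from one notion to the other.

\begin{lemma}\label{lem:dichotomy}
Let $\Delta\in\{\tau,2\tau\}$, and let $g$ be $\Delta$-sharp on $J$, where $|J|\ge8W$. One of the following holds.
\begin{enumerate}
\item[(a)] Some $x\in J$, at distance at least $W$ from both ends of $J$, satisfies $g(x)<g(y)$ for all $y$ with $0<|x-y|\le\Delta$.
\item[(b)] There are an interval $J'\subseteq J$ with $|J'|\ge|J|/2-2W$ and a sign $s$ such that $f=(g|_{J'})^s$ is $\Delta$-steep. Both ends of $J'$ are $s$-records of $g|_{J'}$, and consecutive $s$-records are at distance at most $\Delta$. Moreover, for every interval $I\subseteq J'$, the envelope $(g|_I)^s$ agrees with $f$ outside the first and last $\Delta$ positions of $I$.
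\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ be a middle position of $J$, and let $y_0$ minimize $g$ on $[c-\Delta..c+\Delta]$. Assume that $y_0\ge c$. The other case is the mirror image and gives the sign $-$. We construct $y_0<y_1<\cdots$ such that $g(y_j)<g(y)$ for all $y\in[y_0-\Delta..y_j)$. This holds for $y_0$.

Stop if $y_j$ is at distance less than $W$ from the right end of $J$. Otherwise, if all values on $[y_j+1..y_j+\Delta]$ exceed $g(y_j)$, then (a) holds for $x=y_j$. If they do not, let $y_{j+1}$ be the first position there with $g(y_{j+1})\le g(y_j)$. Equality is impossible, since the minimum on $[y_{j+1}-\Delta..y_{j+1}]$ would be attained twice. So the invariant holds for $y_{j+1}$.

If we stop at $y_j$, take $J'=[y_0..y_j]$ and $s=+$. The length bound is immediate. The $+$records of $g|_{J'}$ are exactly $y_0,\dots,y_j$, and their gaps are at most $\Delta$, so $f$ is $\Delta$-steep. Finally, $f(x)$ is attained at a record in $[x-\Delta+1..x]$, which gives the last claim.
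\end{proof}

Let $f$ be a monotone profile whose keys are strings of one fixed length, in lexicographic order. Its \emph{derivative} $\partial f$ is defined at all positions but the last. If $f(x)$ and $f(x+1)$ are finite and different, then $\partial f(x)=(\ell,a)$, where $\ell$ is their $\lcp$ and $a$ is the letter at index $\ell$ of the smaller string. Otherwise $\partial f(x)=\infty$. Pairs are compared lexicographically. For binary strings $a$ is always $0$, and we identify $(\ell,a)$ with $\ell$. Integers are treated as binary strings of a fixed length, with the most significant bit first.

\begin{lemma}\label{lem:derivative}
Let $f$ be finite and monotone, and let $x<y$ satisfy $f(x)\neq f(y)$. The minimum of $\partial f$ on $[x..y)$ is attained once, and its first coordinate is $\lcp(f(x),f(y))$. In particular, if $f$ is $\Delta$-steep, then $\partial f$ is $\Delta$-sharp.
\end{lemma}
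\begin{proof}
Let $\ell=\lcp(f(x),f(y))$. By monotonicity, all of $f(x),\dots,f(y)$ share their first $\ell$ letters, and their letters at index $\ell$ form a monotone, non-constant sequence. So the first coordinate of a finite value of $\partial f$ is at least $\ell$, with equality exactly where that letter changes. Different changes have different smaller letters.
\end{proof}

\subsection{The Selected Positions}\label{sec:trials}

A \emph{window} is an interval $I=[z..z+W)$ with $\tau\mid z$ and $0\le z<n$. For $j=1,\dots,4$, let $I_j$ be $I$ without its first and last $8j\tau$ positions. Each $I_j$ is a union of blocks, and $|I_4|=8\tau$.

\begin{observation}\label{obs:window}
For every $x\in[W..n)$ there is a window $I\subseteq[x-W..x+W]$ such that $I_4$ begins with the block of $x$. In particular, $[x..x+7\tau]\subseteq I_4$.
\end{observation}

A \emph{trial} consists of a window $I$ and four signs $s_0,s_1,s_2,s_3$. There are at most $16b$ trials. Each trial defines profiles $h_j$ on $I_j$, and their envelopes $f_j=h_j^{s_j}$, for $j=1,2,3$.

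\paragraph{Level 1.}
Let $T=S[I]$, with positions numbered as in $S$. Consider two consecutive $s_0$-records $x<y$ of $T$, and let $\ell$ be the $\lcp$ of their suffixes in $T$. If $s_0=+$, assign the key $(\ell,S[y+\ell])$ to position $y-1$. If $s_0=-$, assign the key $(\ell,S[x+\ell])$ to position $x$. All other positions get $\infty$. The restriction of this profile to $I_1$ is $h_1$.

\paragraph{Level 2.}
The \emph{pivots} are the finite values $f_1(z)$, over all trials and all multiples $z\in I_1$ of $\tau$. Let $\pi_1<\dots<\pi_M$ be the distinct pivots, so $M=\O(b)$. Let $\rank(a)$ be the number of pivots that are at most $a$, with $\rank(\infty)=M$. We write ranks with $\beta=\max\{2,\lceil\log_2(M+1)\rceil\}$ bits. The profile $h_2$ is the restriction of $\partial(\rank\circ f_1)$ to $I_2$. Its keys lie in $[0..\beta)$, and we write them with $\kappa=\lceil\log_2\beta\rceil$ bits.

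\paragraph{Level 3.}
The profile $h_3$ is the restriction of $\partial f_2$ to $I_3$. Its keys lie in $[0..\kappa)$.

\paragraph{The sketch.}
A \emph{step} of a monotone profile is a maximal interval on which it is constant. Go through the steps of $f_3|_{I_4}$ from left to right. For a step of length $m$ with finite value $\lambda$, write the symbols
\[
(\lambda,1)\,(\lambda,2)\cdots(\lambda,\lceil\kappa m/\tau\rceil).
\]
The result is the \emph{sketch} of the trial. It consists of at most $9\kappa$ pairwise distinct symbols from $\Gamma=[0..\kappa)\times[1..8\kappa]$. Given a total order on $\Gamma$, a \emph{minimizer} of a sketch is a symbol that is the smallest among some $\kappa$ consecutive symbols. Fix an order that minimizes the total number of minimizers over all trials.

\medskip
The set $P$ consists of the following positions, except those that are at least $n$.
\begin{enumerate}
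\item[(P1)] For each block $[z..z+\tau)$ with $0\le z<n$, the last $+$record of $S[z..z+7\tau)$ inside the block.
\item[(P2)] For each trial, each $j\in\{1,2,3\}$ and each block in $I_j$, the leftmost position that minimizes $h_j$ on the block.
\item[(P3)] For each trial and each minimizer of its sketch, the first position of the step that produced this symbol.
\end{enumerate}

\begin{lemma}\label{lem:size}
$|P|=\O(b)$.
\end{lemma}
\begin{proof}
Rules (P1) and (P2) select $\O(b)$ positions. For (P3) we use the usual estimate for minimizers~\cite{SWA03}. Order $\Gamma$ uniformly at random, and slide a range of $\kappa$ symbols along a sketch. One shift changes the minimum only if the smallest of the $\kappa+1$ symbols involved is the first or the last. The symbols are distinct, so this has probability $2/(\kappa+1)$. A sketch therefore has at most $1+18\kappa/(\kappa+1)<19$ minimizers in expectation, and the best order gives $\O(b)$ in total.
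\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:cover}
$P$ is a cover.
\end{lemma}
\begin{proof}
Fix a clean string $X$ of length $\Lambda$ that occurs in $S[0..n)$. The choices below depend on $X$, the pivots and the order on $\Gamma$, but not on an occurrence of $X$. Call $x\in[1..\Lambda)$ a \emph{common offset} if $i+x\in P$ for every occurrence $i$. Let $\Delta_1=\tau$ and $\Delta_2=\Delta_3=2\tau$. For $j=1,2,3$ in turn, we either find a common offset or establish the following statement.
\begin{quote}
$(*_j)$ There are an interval $J_j\subseteq[0..\Lambda)$, a $\Delta_j$-sharp profile $g_j$ on $J_j$, and signs $s_0,\dots,s_{j-1}$ with this property. For every occurrence $i$ of $X$, every trial with these signs and with window $I\subseteq i+J_j$ satisfies $h_j(x)=g_j(x-i)$ for all $x\in I_j$.
\end{quote}
We start from $|J_0|\ge255W$ and will have $|J_{j+1}|\ge|J_j|/2-5W$. Hence $|J_j|\ge23W$ for all $j\le3$, and Lemma~\ref{lem:dichotomy} applies each time.

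\paragraph{Establishing $(*_1)$.}
Let $J_0=[0..\Lambda-6\tau]$ and $g_0(x)=X[x..x+6\tau)$. Since $X$ is clean, offsets at distance at most $2\tau$ have different keys. So $g_0$ is $\tau$-sharp. In case (a) of Lemma~\ref{lem:dichotomy}, the position $i+x$ has the strictly smallest key in its block $[z..z+\tau)$. All keys of this block lie inside $S[z..z+7\tau)$. Thus (P1) selects $i+x$, and $x$ is a common offset.

In case (b), let $s_0$ be the sign, let $g_1=\partial f$, and let $J_1$ be its domain. By Lemma~\ref{lem:derivative}, $g_1$ is $\tau$-sharp. Take a window $I\subseteq i+J_1$, and identify offsets in $X$ with positions of this occurrence. Let $A$ be $I$ without its first $\tau$ and last $7\tau$ positions. We claim that $x\in A$ is an $s_0$-record of $T=S[I]$ if and only if it is an $s_0$-record of $g_0|_{J'}$.

If $x$ is not a record of $g_0|_{J'}$, then some record at distance less than $\tau$ has a smaller key. That record lies to the left of $x$ if $s_0=+$, and to the right if $s_0=-$. Both keys lie inside $T$, so $x$ is not a record of $T$.

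Now let $x$ be a record of $g_0|_{J'}$. If $s_0=+$, all earlier positions of $I$ have larger keys, and these keys lie inside $T$. If $s_0=-$, every later position $y\in I$ has a larger key. Either its mismatch with the key of $x$ lies inside $T$, or the suffix of $T$ at $y$ is a proper prefix of the suffix at $x$. In both cases the suffix at $y$ is larger, because the end of $T$ counts as the largest letter. This proves the claim.

For $x\in I_1$, the two records that determine $\partial f(x)$ lie in $A$, and their keys differ and lie inside $T$. The definition of Level~1 therefore gives $h_1(x)=\partial f(x)$, and $(*_1)$ holds.

\paragraph{The next levels.}
Assume $(*_j)$, and apply Lemma~\ref{lem:dichotomy} to $g_j$. In case (a), Observation~\ref{obs:window} gives a window $I\subseteq i+J_j$ such that $I_j$ contains the block of $i+x$. On this block, $h_j$ is minimized only at $i+x$. So (P2) selects it, and $x$ is a common offset.

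In case (b) we obtain $J'$, a sign $s_j$ and a $\Delta_j$-steep profile $f$. By $(*_j)$ and the last claim of the lemma, every trial with signs $s_0,\dots,s_j$ and window $I\subseteq i+J'$ satisfies
\begin{equation}\label{eq:agree}
f_j(x)=f(x-i)\qquad\text{for all }x\in I_{j+1}\text{ and for }x=\max I_{j+1}+1.
\end{equation}

Suppose that $j=1$. Let $J''$ be $J'$ without its first and last $W$ positions, and fix any one occurrence $i$. By Observation~\ref{obs:window} and~\eqref{eq:agree}, $f(z)$ is a pivot whenever $z\in J''$ and $\tau\mid i+z$. Let $x,x+2\tau\in J''$. If $f$ is non-decreasing, choose such a $z$ in $[x+\tau..x+2\tau]$; then $f(x)<f(z)\le f(x+2\tau)$. If $f$ is non-increasing, choose $z$ in $[x..x+\tau]$; then $f(x+2\tau)<f(z)\le f(x)$. Hence $\rank\circ f$ is $2\tau$-steep on $J''$. Let $g_2$ be its derivative. Lemma~\ref{lem:derivative} and~\eqref{eq:agree} give $(*_2)$.

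If $j=2$, take $g_3=\partial f$. The same two facts give $(*_3)$.

Finally, let $j=3$. Then $|J'|\ge9W$, and every step of $f$ has length at most $2\tau$. Choose a step that starts at distance at least $2W$ from both ends of $J'$. Add the following steps until the total length is at least $\tau$; it is then less than $3\tau$. For every occurrence $i$, Observation~\ref{obs:window} gives a window $I\subseteq i+J'$ such that $I_4$ contains these steps, shifted by $i$, and one more position on each side. By~\eqref{eq:agree}, they are complete steps of $f_3|_{I_4}$. So they contribute the same string of at least $\kappa$ symbols to a sketch, whatever the occurrence. The smallest of the first $\kappa$ of these symbols is a minimizer. By (P3), the first offset of its step is a common offset.
\end{proof}

\subsection{Computation in Small Space}\label{sec:compute}

By Lemma~\ref{lem:records}, rule (P1) takes $\O(n)$ time in total. The same lemma lets us \emph{scan} the finite values of $h_1$ in a trial, from left to right or from right to left depending on $s_0$, in $\O(\tau)$ time and $\O(1)$ words. One scan finds the block minima of $h_1$, or any single value of $f_1$. So we can collect and sort the pivots in $\O(n+b\log b)$ time and $\O(b)$ words.

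Evaluating $\rank\circ f_1$ at every position would be too slow. The next lemma avoids this.

\begin{lemma}\label{lem:thresholds}
Fix a trial and $a\in I_1$. Let $r=\rank\circ f_1$ and $D_a(x)=\lcp(r(a),r(x))$ for $x\in I_1$. The function $D_a$ is constant on each of $\O(\beta)$ intervals that partition $I_1$. Given the sorted pivots, these intervals and their values can be computed in $\O(\tau+\beta)$ time and $\O(\beta)$ words.
\end{lemma}
\begin{proof}
Compute $r(a)$ by a scan and a binary search. For $\ell\in[1..\beta]$, let $u_\ell\le r(a)<v_\ell$ be consecutive multiples of $2^{\beta-\ell}$. Then $D_a(x)\ge\ell$ if and only if $u_\ell\le r(x)<v_\ell$. Since $r$ is monotone, these conditions define nested intervals. It suffices to find the set $\{x:r(x)<t\}$ for each $t$ in the sorted list $u_1,\dots,u_\beta,v_\beta,\dots,v_1$. This is trivial unless $1\le t\le M$.

Assume that $s_1=+$; the other case is symmetric. Then $r(x)<t$ if and only if $h_1$ has a key smaller than $\pi_t$ at some position that is at most $x$. So for each of $\O(\beta)$ sorted pivots we need the leftmost key that is smaller than it.

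Scan $h_1$ and buffer its finite values in batches of $\beta$. Within a batch, the left-to-right strict minima form a sorted list. Merging this list with the pivots takes $\O(\beta)$ time and gives, for each pivot, the leftmost smaller key in the batch. Keep the leftmost answer over all batches. This works for either direction of the scan, and there are $\O(1+\tau/\beta)$ batches.
\end{proof}

Read the value $\beta$ of $D_a$ as $\infty$. By Lemma~\ref{lem:derivative}, $D_a(x)$ is the minimum of $\partial r$ on $[a..x)$ if $x>a$, and on $[x..a)$ if $x<a$. Therefore
\[
f_2(x)=\begin{cases}D_a(x+1)\text{ with }a=\min I_2,&\text{if }s_2=+,\\ D_a(x)\text{ with }a=\max I_2+1,&\text{if }s_2=-.\end{cases}
\]
Also, the leftmost position that minimizes $h_2$ on a block $[a..a+\tau)$ is the first $x\ge a$ with $D_a(x+1)=D_a(a+\tau)$. So a constant number of uses of Lemma~\ref{lem:thresholds} give the block minima of $h_2$ and an explicit list of the $\O(\beta)$ steps of $f_2$.

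From this list we compute $h_3$, its block minima, $f_3$ and the sketch in $\O(\beta)$ time. The $\lcp$ of two $\kappa$-bit numbers is read from a table of size $\O(\beta^2)=\O(b)$. Given the order on $\Gamma$, the minimizers take $\O(\kappa^2)=\O(\beta)$ time. Thus one trial takes $\O(\tau+\log b)$ time.

It remains to find the order. There are at most $(8\kappa^2+1)^{9\kappa}$ possible sketches and $(8\kappa^2)!$ orders. Since $\kappa=\O(\log\log b)$, evaluating every order on every possible sketch takes $2^{\O(\kappa^2\log\kappa)}=\O(b)$ time and space. We run all trials once to count how often each sketch appears, and choose the best order from these counts. We then run all trials again and output $P$. The total time is $\O(b(\tau+\log b))=\O(n+b\log b)$. With Lemmas~\ref{lem:size} and~\ref{lem:cover}, this proves Lemma~\ref{lem:ordered}.

\section{Selection over Unordered Alphabets}\label{sec:unordered}

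Section~\ref{sec:ordered} uses the order of the letters only in rule (P1) and in the keys of $h_1$. We replace these keys by integers.

\begin{lemma}\label{lem:unordered}
Over an unordered alphabet, a cover of size $\O(b)$ can be computed deterministically in $\O(nb)$ time and $\O(b)$ words.
\end{lemma}
\begin{proof}
Consider the at most $b$ patterns $S[t\tau..t\tau+6\tau)$ with $0\le t\tau<n$. For a window $I$, let $h_1(x)$ be the least $t$ whose pattern occurs at $x\in I_1$, or $\infty$ if there is none. As an exception, let $h_1$ be $\infty$ everywhere if some pattern occurs at two positions of $I_1$ at distance at most $2\tau$. Drop (P1), ignore $s_0$, and keep the rest of Section~\ref{sec:trials}.

Pattern matching finds the occurrences for one window in $\O(b\tau)$ time. Unless the exception applies, there are $\O(b)$ of them. We order them by position, using an array indexed by $I_1$ if $\tau\le b$ and mergesort otherwise. This takes $\O(b\tau)$ time and $\O(b)$ words, and afterwards $h_1$ can be scanned in $\O(\tau)$ time. The rest of Section~\ref{sec:compute} is unchanged, so the total time is $\O(b^2\tau)=\O(nb)$. Lemma~\ref{lem:size} is also unchanged.

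For correctness it suffices to establish $(*_1)$ in the proof of Lemma~\ref{lem:cover}. Let $J_1=[0..\Lambda-6\tau]$, and let $g_1(x)$ be the least $t$ whose pattern equals $X[x..x+6\tau)$, or $\infty$. Since $X$ occurs in $S$, any $\tau$ consecutive offsets include one with a finite value. Since $X$ is clean, finite values at distance at most $2\tau$ differ. So $g_1$ is $\tau$-sharp. For the same reason, the exception never applies to a window $I\subseteq i+J_1$. Hence $(*_1)$ holds.
\end{proof}

\section{Sparse Suffix Tree Construction}\label{sec:sst}

Let $B$ be the set of starting positions of the $b$ given suffixes.

\subsection{Ordered Alphabets}

Compute a cover $P$ by Lemma~\ref{lem:ordered}, and let $Q=P\cup R'\cup B$.

\begin{lemma}\label{lem:sort}
The suffixes that start in $Q$ can be sorted, and the $\LCE$ of adjacent ones computed, in $\O(n+b\log b)$ time and $\O(b)$ words.
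\end{lemma}
\begin{proof}
We maintain an ordered partition of $Q$ into classes and a map $\nxt:Q\to Q$ with two properties.
\begin{enumerate}
\item[(i)] All members $i$ of a class have the same value $\delta=\nxt(i)-i\ge0$ and the same string $S[i..i+\delta)$. If the class has at least two members, then $\delta\ge1$.
\item[(ii)] For members of different classes, the suffixes are ordered as the classes are, and their $\LCE$ depends only on the two classes. This value is stored for adjacent classes.
\end{enumerate}

To obtain the first partition, sort the contexts of $Q$ in $\O(n+b\log b)$ time, and group the positions with equal contexts. A group with one member $i$ is a class, with $\nxt(i)=i$.

A larger group with a non-periodic context is also a class. We intersect the sets $(Q-i)\cap[1..\Lambda)$ over its members $i$, in $\O(\tau)$ time per member. By Lemma~\ref{lem:offset} the intersection contains some $\delta$, and we set $\nxt(i)=i+\delta$.

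In a larger group with a periodic context, set $\nxt(i)=i+d(i)$. We order the members by the rule of~\cite{BGP20}. Let $p$ be the smallest period of the last $6\tau$ letters of the context. Members with $S[i+d(i)]<S[i+d(i)-p]$ come first, by increasing $d(i)$. The others follow, by decreasing $d(i)$. Members that tie form a class. Two members $i,j$ of different classes first differ at offset $\min\{d(i),d(j)\}$, and the letters there are ordered as this rule says. So (i) and (ii) hold.

Now we apply prefix doubling~\cite{MM93}. In one round, build a range minimum structure on the stored values. By (ii), it gives the $\LCE$ for any two different classes in constant time. Radix sort $Q$ by the pair formed by the class of $i$ and the class of $\nxt(i)$. Equal pairs form the new classes, and $\nxt\circ\nxt$ is the new map.

If $i$ and $j$ lie in one old class but in different new classes, then $\LCE(i,j)=\delta+\LCE(\nxt(i),\nxt(j))$, and the old classes of $\nxt(i)$ and $\nxt(j)$ differ and decide the order. So (i) and (ii) are preserved, and a round takes $\O(b)$ time.

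If two positions share a class after $r$ rounds, each of them makes $2^r$ strictly increasing moves inside $Q$ under the original map. Hence all classes are singletons after $\lceil\log_2|Q|\rceil$ rounds.
\end{proof}

A range minimum structure now answers $\LCE$ queries on $Q$ in constant time. This gives the sorted suffixes of $B$ with their adjacent $\LCE$ values, and hence the $\SST$. With $B$ empty, Lemma~\ref{lem:query} gives the $\LCE$ structure. This proves Theorems~\ref{thm:lce} and~\ref{thm:sst} for ordered alphabets.

\subsection{Unordered Alphabets}

This subsection does not use covers.

\begin{lemma}\label{lem:online}
Over an unordered alphabet, any $q$ $\LCE$ queries can be answered online in $\O(n+b^2+q(\tau+b))$ total time and $\O(b)$ words.
\end{lemma}

\paragraph{Equations.}
For each \emph{scale} $k\ge0$ with $m=m_k=2^k\tau\le n$, we keep an initially empty set $E_k$ of pairs $(u,v)$ such that $u\neq v$ and $S[u..u+5m)=S[v..v+5m)$. For $L\in\{3m,4m\}$, let $G_k^L$ be the graph on $[0..n)$ whose edges are
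\[
\{u+s,\,v+s\}\qquad\text{for }(u,v)\in E_k\text{ and }0\le s\le5m-L.
\]
The graphs are not stored. Two facts follow directly from the definition.
\begin{enumerate}
\item[(G1)] If $x$ and $y$ are connected in $G_k^L$, then $S[x..x+L)=S[y..y+L)$.
\item[(G2)] If $x$ and $y$ are connected in $G_k^{4m}$ and $0\le s\le m$, then $x+s$ and $y+s$ are connected in $G_k^{3m}$.
\end{enumerate}

A component of $G_k^{3m}$ is \emph{folded} if it contains two different positions at distance less than $m$. By (G1), for every $x$ in a folded component, $S[x..x+3m)$ has a period less than $m$.

Given $x$, we can either list its component or find that it is folded in $\O(n/m+|E_k|)$ time and space. To do so, divide $[0..n)$ into cells of length $m$. List each pair $(u,v)\in E_k$ in the at most six cells that meet $[u..u+2m]$ or $[v..v+2m]$. Run a breadth-first search from $x$, and store each visited position in its cell. When a new position is reached, inspect its cell and the two adjacent cells, and stop if another visited position is at distance less than $m$. At most one position per cell is expanded, so each list is read at most once.

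\paragraph{The query.}
For a query $(i,j)$ with $i\ne j$, we maintain a number $t\le\LCE(i,j)$. A \emph{direct comparison} tests $S[i+t]=S[j+t]$. It increments $t$ on success, and otherwise ends the whole query with the answer $t$.

The procedure $\Adv(k)$ requires $t\ge3m$, where $m=m_k$. Unless it ends the query, it increases $t$ by at least $m$. It sets $x=i+t-2m$ and $y=j+t-2m$, and examines their components in $G_k^{3m}$.
\begin{itemize}
\item \emph{Hit.} If the components coincide or are both folded, it increases $t$ by $m$.
\item \emph{Miss.} Otherwise it makes $2\tau$ direct comparisons if $k=0$, and calls $\Adv(k-1)$ four times if $k>0$. It then inserts $(x-m,y-m)$ into $E_k$.
\end{itemize}
The query starts with $t=0$ and makes $3\tau$ direct comparisons. Then, for $k=0,1,2,\dots$, it calls $\Adv(k)$ three times.

\begin{proof}[Proof of Lemma~\ref{lem:online}]
On a hit we have $S[x..x+3m)=S[y..y+3m)$. If the components coincide, this is (G1). If both are folded, the two strings have periods less than $m$ and are known to agree on their first $2m$ letters, so Lemma~\ref{lem:period} applies.

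A completed miss increases $t$ by at least $2m$. With $t\geq3m$ at its start, this verifies $S[x-m..x+4m)=S[y-m..y+4m)$, so the inserted pair is valid. Three calls at scale $k$ raise $t$ to at least $6m_k=3m_{k+1}$, so the requirement of $\Adv$ always holds. Thus the query ends with the correct answer, and it uses only scales with $3m_k\le n$.

The key claim is that $|E_k|\le2n/m$. Consider a completed miss. The set $E_k$ does not change between the test and the insertion, because only smaller scales are called. By symmetry, assume that the component $C$ of $y$ in $G_k^{3m}$ is not folded. We also have $x\notin C$. For $s\in[0..m)$, let $C_s$ be the component of $y-s$ in $G_k^{4m}$. By (G2), $C_s+s\subseteq C$.

The components $C_s$ are pairwise distinct. Indeed, if $C_s=C_{s'}$ with $s\neq s'$, then $C$ contains both $y$ and $y-s'+s$, so it is folded. Moreover $x-s\notin C_s$, since $x\notin C$. The inserted pair adds all edges $\{x-s,y-s\}$ to $G_k^{4m}$. So each of $m$ distinct components is joined to some other component, and the number of components drops by at least $m/2$. It was $n$ initially, which proves the claim.

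It follows that $|E_k|=\O(b/2^k)$, and the total space is $\O(b)$. Each query leaves at most one miss per scale uncompleted. So there are $\O(q+b/2^k)$ misses at scale $k$. The number of calls at scale $k$ is at most $3q$ plus four times the number of misses at scale $k+1$, which is also $\O(q+b/2^k)$. A call spends $\O(b/2^k)$ time on its two searches. The total time is therefore
\[
\sum_{k\ge0}\O\Big(\big(q+\tfrac b{2^k}\big)\tfrac b{2^k}\Big)+\O\big((q+b)\tau\big)=\O\big(n+b^2+q(\tau+b)\big).\qedhere
\]
\end{proof}

\paragraph{Building the tree.}
Insert the suffixes of $B$ one at a time by blind search~\cite{FG99}. To insert suffix $i$, descend from the root. At a node of string depth $d$, follow the edge whose first letter equals $S[i+d]$. When a leaf is reached or no edge matches, take any leaf $j$ below the current node.

The suffix $j$ has the longest common prefix with suffix $i$ among those inserted so far. This is because the descent follows suffix $i$ for as long as that suffix stays in the trie. One query gives $\LCE(i,j)$, and we attach the new leaf at that string depth on the path to $j$. Apart from the query, an insertion inspects each of the $\O(b)$ edges a constant number of times. By Lemma~\ref{lem:online} with $q\le b$, the total time is $\O(n+b^2)$. This completes the proof of Theorem~\ref{thm:sst}.

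Finally, take the cover $P$ of Lemma~\ref{lem:unordered} and let $Q=P\cup R'$. Build the $\SST$ of $Q$ as above, and preprocess it for lowest common ancestor queries. Lemma~\ref{lem:query} then gives the $\LCE$ structure in $\O(nb)$ total time. This completes the proof of Theorem~\ref{thm:lce}.

\section{Lower Bounds}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Recall that an algorithm sees only the outcomes of its comparisons or tests.

\paragraph{The linear term.}
Let all letters of $S$ be equal. Replacing any one of them by a new letter changes $\LCE(0,1)$. So computing this value must involve every position, which takes at least $n/2$ comparisons. An $\SST$ with $0,1\in B$ determines the value. An $\LCE$ query makes at most $cn/b\le n/8$ comparisons. Hence both constructions need $\Omega(n)$ comparisons.

\paragraph{Sparse Suffix Trees.}
Let all letters be distinct. Over an ordered alphabet, the tree sorts the $b$ letters at the positions of $B$, which takes $\Omega(b\log b)$ comparisons. Over an unordered alphabet, every two positions of $B$ must be tested against each other. Otherwise, making their letters equal would change the tree but no outcome.

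\paragraph{$\LCE$ structures.}
Let $L=\lfloor cn/b\rfloor+1\le(c+1)n/b\le n/8$. A query makes fewer than $L$ comparisons. Suppose that $S$ has distinct letters, and let $[i..i+L)$ and $[j..j+L)$ be disjoint. Over an ordered alphabet, assume also that no letter of $S$ lies strictly between $S[i+t]$ and $S[j+t]$, for each $t\in[0..L)$.

We claim that the construction compares at least one of the $L$ pairs $(i+t,j+t)$. Suppose that it does not. Obtain $S'$ by copying $S[i..i+L)$ onto $S[j..j+L)$. Only the outcomes for those $L$ pairs change, so the same structure is built for $S'$. On $S'$, the query $(i,j)$ omits one of the pairs, say $(i+t,j+t)$. Restore the original letter at $j+t$ to obtain $S''$. Both the construction and the query behave identically on $S'$ and $S''$. But the correct answers are at least $L$ and exactly $t<L$, a contradiction.

Over an unordered alphabet, apply the claim to every multiple $i$ of $L$ with $i+L\le\lfloor n/2\rfloor$ and every $j\in[\lfloor n/2\rfloor..n-L]$. There are $\Omega(b)$ choices of $i$ and $\Omega(n)$ choices of $j$, and their sets of pairs are disjoint. So $\Omega(nb)$ tests are needed.

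Over an ordered alphabet, let $m=\lfloor n/L\rfloor=\Omega(b)$. For a permutation $\varphi$ of $[0..m)$, set
\[
S[aL+t]=tm+\varphi(a)\qquad\text{for }a\in[0..m)\text{ and }t\in[0..L),
\]
and fill the remaining positions with fixed, distinct, larger letters. Whenever $\varphi(a')=\varphi(a)+1$, the claim applies to $i=aL$ and $j=a'L$. So the construction makes a comparison that shows $\varphi(a)<\varphi(a')$. These outcomes determine $\varphi$. The decision tree of the construction thus has at least $m!$ leaves, and its depth is $\Omega(b\log b)$. \qed

\appendix
\part*{Appendix}

\section{Comparison with Earlier Algorithms}\label{app:table}

All algorithms in the table use $\O(b)$ words. The $\LCE$ query time is $\O(n/b)$, except in the third row, where it is $\O(\frac nb\sqrt{\log^*n})$. The Las Vegas bounds hold in expectation, and with high probability if $b=\Omega(\log^2n)$.

\begin{center}\small
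\begin{tabular}{|l|l|c|c|c|l|}
\hline
Alphabet & Type & $\SST$ time & $\LCE$ construction & Range of $b$ & Reference\\
\hline
integer & Monte Carlo & $n$ & $n$ & all & \cite{GK17}\\
integer & Las Vegas & $n$ & $n$ & all & \cite{BGP20}\\
integer & deterministic & $n\log\frac nb$ & $n\log\frac nb$ & $\Omega(\log n)$ & \cite{BGP20}\\
integer & deterministic & $n\log_bn$ & $n\log_bn$ & $\Omega(\log^2n)$ & \cite{KS24}\\
\hline
ordered & deterministic & $n+b\log b$ & $n+b\log b$ & all & Thms.~\ref{thm:lce}, \ref{thm:sst}\\
unordered & deterministic & $n+b^2$ & $nb$ & all & Thms.~\ref{thm:lce}, \ref{thm:sst}\\
integer & deterministic & $n$ & $n$ & all & Cor.~\ref{cor:int}\\
\hline
\end{tabular}
\end{center}

\section{Listing Records in Constant Space}\label{app:records}

We prove Lemma~\ref{lem:records}.

\paragraph{The $+$records.}
These are the starting positions of the factors in the Lyndon factorization of $T$. Duval's algorithm~\cite{Duval83} lists them in linear time and constant space. In each round, starting at a position $x$, it finds the longest substring $T[x..z)=u^eu'$ such that $u$ is a Lyndon word, $e\geq1$, and $u'$ is a proper prefix of $u$. It outputs $e$ factors equal to $u$. The period $|u|$ does not extend past $z$. So for each of these factor starts $y$, the $\lcp$ with the suffix at the next factor start is $z-y-|u|$.

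\paragraph{The next $-$record.}
Let $T_y$ be the suffix of $T$ at $y$, followed by a new largest letter. The last position of $T$ is a record. Let $y$ be the latest record found, and put $U=T_y$. Then $U$ is smaller than all its non-empty proper suffixes, so it is a Lyndon word. The next record is the largest $z<y$ with $T_z<U$.

If $T[z..y)$ is a prefix of $U$, say $U=T[z..y)U'$, then $T_z=T[z..y)U<T[z..y)U'=U$. Otherwise, the first mismatch between $T[z..y)$ and $U$ decides the comparison.

The following scan finds the last $z\in[y-\ell..y)$ with $T_z<U$, if there is one. It adapts the constant-space matching of self-maximal patterns~\cite{Rytter03}. Start with $z=\max\{0,y-\ell\}$, $L=0$ and $p=1$, and repeat these steps while $z<y$.
\begin{enumerate}
\item While $z+L<y$ and $T[z+L]=U[L]$: if $L>0$ and $U[L]\neq U[L-p]$, set $p=L+1$; in any case, increment $L$.
\item If $z+L=y$ or $T[z+L]<U[L]$, remember $z$.
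\item Increase $z$ by $p$. If $L\ge2p$, decrease $L$ by $p$. Otherwise set $L=0$ and $p=1$.
\end{enumerate}
The invariant is that $T[z..z+L)=U[0..L)$ and, if $L>0$, that $p$ is the smallest period of both $U[0..L)$ and $U[0..p)$. Step~1 preserves it by the basic fact behind Duval's algorithm: a prefix of a Lyndon word either continues the smallest period of the previous prefix, or is itself a Lyndon word and so has no period smaller than its length. Step~3 preserves it because a non-zero new value of $L$ is at least $p$.

Step~2 decides correctly whether $T_z<U$. A skipped position $z+s$ has $0<s<p\le L$, so $s$ is not a period of $U[0..L)$. Then $U[s..L)>U[0..L-s)$, and hence $T_{z+s}>U$. The quantity $2z+L$ grows in every iteration of Step~1 and in every Step~3, and it never exceeds $2y$. So the scan takes $\O(\ell)$ time.

We run the scan for $\ell=1,2,4,\dots$ until it remembers a position or $\ell\ge y$. This finds the next record $z$ in $\O(y-z)$ time, or shows in $\O(y)$ time that there is none. The total is $\O(|T|)$.

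\paragraph{The common prefixes.}
For the first pair of records listed, the $\lcp$ is at most $1$. Now let $z<y<y'$ be consecutive records. Put $d=y-z$, $d'=y'-y$ and $L=\lcp(T_z,T_y)$. If $d=d'$, compare $d$ letters directly; if they all match, then $L=d+\lcp(T_y,T_{y'})$, and the last term is already known. If $d\neq d'$, we claim that $L<\max\{2d,d'\}$. Direct comparison then takes $\O(d+d')$ time, which sums to $\O(|T|)$.

Suppose instead that $L\ge2d$ and $L\ge d'$. For every $x\in[z..z+L]$, the strings $T_x$ and $T_{x+d}$ first differ at the same two letters as $T_z$ and $T_y$, so $T_x<T_{x+d}$. Recall that $T_{y'}$ is the smallest suffix that starts after $y$.

If $d'>d$, then $x=z+d'$ satisfies $y<x<y'$ and $T_x<T_{y'}$, a contradiction.

If $d'<d$, let $u=T[z..y)$. Then $T_y$ begins with $uu$, and $T_{y+d}$ begins with $u$. Since $T_y<T_{y'}\le T_{y+d}$, the string $T_{y'}$ also begins with $u$. So $u$ occurs in $uu$ at an offset strictly between $0$ and $d$, which implies $u=v^e$ for some $e\ge2$. Now $T[y-|v|..y)=v$ is a prefix of $T_y$, so $T_{y-|v|}<T_y$. This contradicts the choice of $z$ as the next record. \qed

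\end{document}
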